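\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\title{Flat Ternary Cyclotomic Polynomials: A Geometric Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ques}[conj]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\maketitle

\begin{abstract}
A polynomial is \emph{flat} if its coefficients all lie in $\{-1,0,1\}$. For odd primes $p<q<r$, the conjectures of Broadhurst and Elder predict that the cyclotomic polynomial $\Phi_{pqr}(x)$ can be flat only if $q\equiv\pm1$ or $r\equiv\pm1\pmod p$.

In Theorem \ref{main} we prove this for every sufficiently large $p$, in all pairs of residue classes modulo $p$, provided that $r$ is at distance at least $p$ from every multiple of $q$. For each $p$, the pairs $(q,r)$ excluded by this proviso have density zero. The proof interprets coefficients as signed counts, inside triangles, of the vertices of $p$ congruent rectangles on a torus.
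\end{abstract}

\section{Introduction}

Let $\Phi_n(x)$ be the monic polynomial whose roots are the primitive $n$th roots of unity.

\begin{defn}The \emph{height} $A(n)$ is the largest absolute value of a coefficient of $\Phi_n(x)$. If $A(n)=1$, then $\Phi_n(x)$ is \emph{flat}.\end{defn}

When $n$ has at most two odd prime factors, $\Phi_n(x)$ is flat, and its coefficients can be read from the description of Lenstra \cite{Lenstra} and Lam and Leung \cite{LL}. Flatness first becomes a question for the \emph{ternary} polynomials
\begin{equation}\Phi_{pqr}(x)=\frac{(1-x^{pqr})(1-x^q)(1-x^r)(1+x+\dotsb+x^{p-1})}{(1-x^{qr})(1-x^{pr})(1-x^{pq})},\label{ternary}\end{equation}
where $p<q<r$ are odd primes.

Beiter \cite{Beiter} found all flat examples with $p=3$. Bachman \cite{Bach06} constructed examples for every $p$, and Kaplan \cite{Kap07} showed that $r\equiv\pm1\pmod{pq}$ always gives one. Elder \cite{Elder} proved flatness when $r\equiv\pm w\pmod{pq}$, $p\equiv1\pmod w$ and $q\equiv1\pmod{wp}$. In the opposite direction there is the following conjecture. It is Conjecture 1 of \cite{Elder}, and is part of a conjecture of Broadhurst recorded in \cite{Kap10}.

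\begin{conj}\label{strong}If $A(pqr)=1$, then $q\equiv\pm1\pmod p$ or $r\equiv\pm1\pmod{pq}$.\end{conj}

We study what it says about residues modulo $p$.

\begin{conj}\label{weak}If $A(pqr)=1$, then $q\equiv\pm1\pmod p$ or $r\equiv\pm1\pmod p$.\end{conj}

Earlier proofs of nonflatness treat special residues of $r$ modulo $pq$. Elder \cite{Elder} handled $r\equiv\pm w$ for $w=2$ and for $q-p<w<q+p$. Ji and Zhang handled $zr\equiv\pm1$ for several small $z$; see \cite{Zhang} and Section 3.2 of the survey \cite{Sanna}. Bachman \cite{Bach26} computed the height when $q>p^2$ and $z$ is the least positive residue of $q$ modulo $p$. For given $p$ and $q$, these results reach $O(p)$ of the $(p-1)(q-1)$ classes of $r$.

For large $p$ and every $q$, our Theorem \ref{main} proves Conjecture \ref{weak} outside fewer than $2p^2$ of these classes. We do not obtain the whole conjecture. Small $p$ remain open, as do the triples with $r\equiv w\pmod q$ for some $|w|<p$, which include all triples with $q<2p$.

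In Sections 2 and 3 we turn the problem into one about rectangles on a torus. Section 4 treats rectangles that keep clear of each other. Section 5 develops tools for the remaining case, and Section 6 applies them. We return to cyclotomic polynomials in Section 7.

We start from the lattice point count used by Bachman \cite{Bach10, Bach26}. The jumps in Section 3 are geometric forms of the differences between coefficients $pq$ or $pr$ apart that are computed in \cite{Bach10}. The function $\Delta$ of Section 5 corresponds to the difference of neighboring coefficients, studied by Gallot and Moree \cite{GM} and Bzd\k{e}ga \cite{Bz}.

\section{Rectangle Diagrams}

We work on the torus $(\R/p\Z)^2$, and identify an interval with its image modulo $p$. Let $\|t\|$ be the distance from $t$ to $p\Z$. The point $(Y,Z)$ has \emph{abscissa} $Y$, \emph{ordinate} $Z$ and \emph{level} $Y+Z$.

The vertices of a rectangle are named SW, SE, NW and NE. We give SW and NE the sign $+1$, and the other two the sign $-1$. The SW vertex is the \emph{corner} of the rectangle, and the level of a rectangle is that of its corner.

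\begin{defn}Let $p$ be prime and let $2\le u,v<p/2$ be integers. Let $\gamma,\delta$ be real numbers such that $\gamma+\delta$ is an integer prime to $p$ and $j\gamma\notin\Z$ for $1\le j\le p$. Put
\[R_j=(j\gamma,j\gamma+u)\times(j\delta,j\delta+v).\]
The rectangles $R_0,\dotsc,R_{p-1}$ form a \emph{diagram}. Lift it periodically to the plane, and let $a(Y,Z,H)$ be the sum of the signs of the vertices in the triangle
\[\{(Y',Z'):Y'>Y,\ Z'>Z,\ Y'+Z'<H\}\qquad(H\ge Y+Z).\]
The diagram is \emph{flat} if $|a|\le1$ for every such triangle.\end{defn}

We only evaluate $a$ where the three bounding lines avoid all vertices. Two consequences of the definition will be used constantly.
\begin{itemize}
\item A diagram has exactly one rectangle of each integer level modulo $p$.
\item No two edges of $R_0,\dotsc,R_p$ are collinear.
\end{itemize}

\begin{prop}\label{reduction}Let $p<q<r$ be odd primes with $q,r\not\equiv\pm1\pmod p$, and suppose that $r$ is at distance at least $p$ from every multiple of $q$. If $\Phi_{pqr}(x)$ is flat, then there is a flat diagram for $p$.\end{prop}
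\begin{proof}The hypothesis gives $r\ge p+q$. Write
\[(1-x^q)(1-x^r)(1+\dotsb+x^{p-1})=\sum g_Nx^N.\]
Then $g_N=(-1)^{\epsilon+\epsilon'}$ when $N=j+\epsilon r+\epsilon'q$ with $0\le j<p$ and $\epsilon,\epsilon'\in\{0,1\}$, and $g_N=0$ otherwise. Let $N(l,m,n)=lqr-mpr-npq$. By equation \eqref{ternary}, for any integers $l_0,m_0,n_0$ the sum
\begin{equation}\sum_{l\le l_0,\ m\ge m_0,\ n\ge n_0}g_{N(l,m,n)}\label{octant}\end{equation}
is a coefficient of $\Phi_{pqr}(x)/(1-x^{pqr})$, or zero. It therefore lies in $\{-1,0,1\}$.

Choose $u_0,v_0\in(-p/2,p/2)$ with $u_0q\equiv v_0r\equiv1\pmod p$, and choose a triple with $N(l_1,m_1,n_1)=1$. The triples with $N=j+\epsilon r+\epsilon'q$ are
\[(l,m,n)=j(l_1,m_1,n_1)+\epsilon\bigl(u_0,\tfrac{u_0q-1}p,0\bigr)+\epsilon'\bigl(v_0,0,\tfrac{v_0r-1}p\bigr)+\lambda(p,q,0)+\mu(p,0,r)\]
with $\lambda,\mu\in\Z$. Set $\gamma=m_1p/q$ and $\delta=l_1-\gamma$. To this triple attach the point
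\begin{align*}
Y&=j\gamma+\epsilon u_0+\lambda p=\frac{mp+\epsilon}q,&
Z&=j\delta+\epsilon'v_0+\mu p=\frac{np+\epsilon'+j/q}r.
\end{align*}
Its level is $l$. Since $p\nmid l_1$ and $(m_1p,q)=1$, these points are the vertices of a diagram with $u=|u_0|$ and $v=|v_0|$, up to a translation and an overall sign.

Of two such triples, one with larger $m$ has larger $Y$. If they have equal $m$, then their values of $j+\epsilon r$ agree modulo $q$. By hypothesis they then have the same $j$ and $\epsilon$, and so the same $Y$. Likewise larger $n$ gives larger $Z$, and equal $n$ gives equal $Z$ because $j+\epsilon'q<r$. Hence every triangle cuts out the same triples as some sum \eqref{octant}.\end{proof}

In Sections 3--6 we assume that a flat diagram is given, and we look for a contradiction. By exchanging coordinates we take $u\ge v$ unless we say otherwise.

\section{General Setup}

Write a rectangle as $R=I_R\times J_R$. A vertical edge $e=\{Y_e\}\times J_e$ has the range of levels $K_e=Y_e+J_e$. A horizontal edge $f=I_f\times\{Z_f\}$ has the range of levels $K_f=I_f+Z_f$. These ranges are open intervals with integer ends. We say that $e$ \emph{straddles} $Z$ if $Z\in J_e$, and that $f$ \emph{covers} $Y$ if $Y\in I_f$. We use the same words for rectangles.

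Counting the vertices that leave the triangle gives the jumps of $a$.
\begin{itemize}
\item As $Y$ increases through $Y_e$, the jump is $\one_{J_e}(Z)-\one_{K_e}(H)$ for a left edge, and its negative for a right edge.
\item As $Z$ increases through $Z_f$, the jump is $\one_{I_f}(Y)-\one_{K_f}(H)$ for a bottom edge, and its negative for a top edge.
\end{itemize}

Each noninteger level $H$ meets $v$ left edges and $v$ right edges. So there is a periodic step function $F(\cdot,H)$ with minimum $0$ that jumps by $-1$ at those left edges and by $+1$ at those right edges. Let $D(Y,Z)$ be the number of rectangles containing $(Y,Z)$. Since $a=0$ when $H=Y+Z$, summing the jumps in $Y$ gives
\begin{equation}a(Y,Z,H)=D(Y,Z)+F(Y,H)+G(Z,H),\label{DFG}\end{equation}
where $G(Z,H)=-D(H-Z,Z)-F(H-Z,H)$. The function $G(\cdot,H)$ jumps by $-1$ at the bottom edges meeting level $H$, and by $+1$ at the top edges meeting it. By equation \eqref{DFG}, we may regard $a$ as having period $p$ in each variable.

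\begin{defn}An edge is \emph{active} where its jump is nonzero. Let $e$ be vertical and $f$ horizontal, from different rectangles. The pair $(e,f)$ is \emph{active at $H$} if both edges are active at $(Y_e,Z_f,H)$. That is,
\begin{itemize}
\item exactly one of $Z_f\in J_e$ and $H\in K_e$ holds, and
\item exactly one of $Y_e\in I_f$ and $H\in K_f$ holds.
\end{itemize}\end{defn}

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}[(i)]
\item Let $e$ be vertical and $H\notin K_e$. As $Z$ runs through $J_e$, the nonzero jumps of $a$ at abscissa $Y_e$ alternate in sign.
\item If $(e,f)$ is active at $H$, then the four values of $a(\cdot,\cdot,H)$ around $(Y_e,Z_f)$ have sum zero.
\end{enumerate}\end{lem}
\begin{proof}In (i), the values on the two sides of $e$ differ by a constant $\pm1$. So on either side $a$ is confined to two consecutive values. In (ii), the four values are $c-1,c,c,c+1$ for some $c$, and flatness forces $c=0$.\end{proof}

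\begin{defn}A \emph{dip} of \emph{thickness} $\omega\in(0,v)$ consists of a bottom edge $f'$ and a top edge $f$ such that $Z_f=Z_{f'}+\omega$, and either $I_f$ meets $I_{f'}$ or $K_f$ meets $K_{f'}$.\end{defn}

Any two overlapping rectangles give a dip.

\section{Diagrams Without Dips}

\begin{prop}\label{nodip}Every flat diagram has a dip.\end{prop}
\begin{proof}Suppose there is none. Then the rectangles have disjoint closures. Let $S_L$ be the rectangle of level $L$. We traverse each level in the direction of increasing abscissa.

\subsection{A partition of the torus}

Fix a noninteger level $H$. On its intersection with a rectangle $R$, the function $F$ has a constant value $F_R$, and $G=-1-F_R$. As $u\ge v$, the level crosses the bottom or the top of $R$. Because there are no dips, $G(\cdot,H)$ is nonincreasing on $J_R$ in the first case and nondecreasing in the second. In both cases $G\le-1-F_R$ on all of $J_R$.

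If $Y\notin I_R$, then the rectangles covering $Y$ cannot fill the segment $\{Y\}\times J_R$, because their intervals $J$ are separated translates of $J_R$. So $D(Y,Z)=0$ for some $Z\in J_R$, and $a\ge-1$ gives
\[F(Y,H)\ge F_R\qquad\text{for all }Y\notin I_R.\]

Suppose that some $F_R$ is positive. Then the zeros of $F(\cdot,H)$ all lie in $I_R$. Fix one zero $Y^*$. Each rectangle meeting the level either covers $Y^*$, or has its intersection with the level among the zeros. So all these intersections have abscissas within $u$ of $Y^*$. They have disjoint closures. Their widths add up to $uv$, since there is one rectangle of each level. Thus $uv<2u$, which is false.

Therefore $F=0$ on every rectangle. It follows that the stretch of a level between consecutive rectangles is of one of two kinds:
\begin{itemize}
\item a \emph{V-gap}, from a right edge to a left edge, on which $F=1$;
\item an \emph{H-gap}, from a bottom edge to a top edge, on which $F=0$.
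\end{itemize}
A gap survives the passage through an integer level if both its edges do. Indeed, a newly met rectangle is entered on the left and exited at the bottom, so it fits into neither kind of gap.

\subsection{Two types of levels}

An integer level $L$ carries one vertex of each name. Put $\pi=F(\cdot,L+\frac12)-F(\cdot,L-\frac12)$. This function has values in $\{-1,0,1\}$ and vanishes inside rectangles. It jumps up at SE and NW, and down at SW and NE.

Hence $\pi=1$ from SE to the next vertex, and $\pi=-1$ on the arc ending at NW. These two arcs meet no rectangle. The cyclic order of the vertices is
\[\text{SE, NE, SW, NW (\emph{type A})}\qquad\text{or}\qquad\text{SE, SW, NE, NW (\emph{type B})}.\]

\subsection{Some level has type A}

Call $L$ \emph{clear} if its arc from SW to NW meets no rectangle. Levels of type A are clear.

If $L$ is clear, then an H-gap joins the bottom of $S_L$ to the top of $S_{L-v}$, and it survives up to level $L+u$. So the arc from SE to NE on level $L+u$ meets no rectangle. If that level has type B, then SW lies on this arc, and the arc from NE to NW also meets no rectangle. Thus $L+u$ is clear, whatever its type. Since $(u,p)=1$, all levels are clear.

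So a level leaving a rectangle through the bottom next enters a rectangle lying further to the right. Indeed, the top edge it enters has the same range of levels as the bottom edge it leaves.

Work in the plane. Consider two rectangles whose corners differ by $(s,t)$ with $s,t>0$. Translate so that the corners of $R$ and $R'$ are $(0,0)$ and $(s,t)$, and choose the pair to minimize $L=s+t$.

Suppose $L<u+v$. If $t<v$, the top of $R$ and the bottom of $R'$ form a dip. So $t>v$ and $s<u$. The level $L+\frac12$ enters $R'$ at abscissa $s$, and later meets $R$ at an abscissa below $u$. Until it crosses a right edge, it only meets rectangles whose corners have abscissa at least $s$. That right edge therefore has abscissa at least $s+u$, and $R$ is met before it. This is a contradiction, so $L\ge u+v$.

Also $L<p$. Indeed, the displacement from $S_0$ to $S_1$ has no representative with positive coordinates of sum $1$, so its negative has one with positive coordinates of sum $p-1$.

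Consider the closed triangle $Y\ge\min(u,s)$, $Z\ge\min(v,t)$, $Y+Z\le L$. It contains only the NE vertex of $R$ and only the SW vertex of $R'$. By flatness, some rectangle $S$ contributes negatively to it. Then NW or SE of $S$ is inside and NE is outside. Say NW is inside; the other case is symmetric.

The corner $(s',t')$ of $S$ has $s'>0$ and $0<s'+t'\le L-v$. By minimality $t'<0$. As NW is inside, $t'+v>t$, and so $s'<s$. Now the pair $S,R'$ contradicts minimality.

\subsection{All levels have type B}

On level $L$, the arc from SE of $S_{L-u}$ to SW of $S_L$ meets no rectangle. Call it a \emph{step}. Its width $B_L$ is at most $p-uv<p-u$. The steps and the bottom edges form a closed staircase.

Each step starts a V-gap that survives for $v$ levels, and these are all the V-gaps. So the rectangles and V-gaps together form the band swept out by raising the staircase through the distance $v$. The points just below the staircase are in H-gaps. A vertical line avoiding the vertices therefore meets the band in separated intervals of length $v$, each starting on the staircase.

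Put the corner of $S_0$ at the origin, and let $s_L\in(0,p)$ be the abscissa of the corner of $S_L$. Define
\[\mathcal L=\{L:0<L<p,\ s_L<L\}.\]
We claim that $L\in\mathcal L$ and $L>u$ imply $L-u\in\mathcal L$. Note that $s_{L-u}\equiv s_L-B_L-u$. If $s_L-B_L>u$, the claim is immediate.

Otherwise some $Y\in(0,u)$ is an abscissa of the step. For $0<Z<v$ we then have $D(Y,Z)=F(Y,L+Z)=1$. By equation \eqref{DFG}, $a(Y,Z,L+Z)=2$ whenever $(L,Z)$ is in an H-gap. So the segment $\{L\}\times(0,v)$ lies in the band, and $(L,0)$ lies on the staircase. It is not on a bottom edge, since $u<L<p$. Hence it is on the step of level $L$, which means that $s_L-B_L<L-p$. Then $0<s_L-B_L-u+p<L-u$, proving the claim.

Let $n$ be the number of elements of $\mathcal L$ in $[1,u]$. These $n$ rectangles have corners in $(0,u)^2$. Together with $S_0$ they all meet a vertical line just left of $Y=u$. They are disjoint, so $nv<u$.

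Let $n'$ be the number of $i\in[1,u]$ with $p-i\notin\mathcal L$. For these $i$, the rectangles $S_{-i}$ have corners in $(-u,0)^2$, and $n'v<u$ in the same way.

By the claim, the remaining $u-n'$ levels $p-i$ lead to distinct elements of $\mathcal L\cap[1,u]$. Thus $u\le n+n'<2u/v$, contradicting $v\ge2$.\end{proof}

\section{Tools For Moving One Rectangle}

\subsection{The difference $\Delta$}

The rectangles $R_1,\dotsc,R_p$ form a translate of our diagram, so they are flat as well. Call $R_1,\dotsc,R_{p-1}$ and their edges \emph{inner}, and put $Q=R_0$ and $Q'=R_p$. Reversing the order of the indices exchanges the roles of $Q$ and $Q'$. If $Q+\ell$ is inner, then so is $Q'-\ell$.

The corners of $Q$ and $Q'$ are $(0,0)$ and $(h,-h)$ for some noninteger $h\in(0,p)$. Let $\eta=\|h\|$. Let $\Delta$ be the function $a$ of the diagram containing $Q$, minus that of the diagram containing $Q'$. For $i,j\in\{0,1\}$, put
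\[\xi_i=\one_{(0,h)}(Y-iu),\qquad\zeta_j=\one_{(0,h)}(jv-Z).\]

\begin{lem}\label{delta}For $0<H<p$,
\begin{equation}\Delta(Y,Z,H)=\one_Q(Y,Z)-\one_{Q'}(Y,Z)+\sum_{iu+jv<H}(-1)^{i+j}(\zeta_j-\xi_i).\label{Deltaformula}\end{equation}
If a pair $(e,f)$ of inner edges is active at $H$, then $\Delta(Y_e,Z_f,H)=0$. In particular, at the point $(Y_e,Z_f)$:
\begin{enumerate}[(i)]
\item if the pair is active at some $H\in(u+v,p)$, such as $H\equiv-\frac12$, then $\one_Q=\one_{Q'}$;
\item if it is active at both $\pm\frac12$, then $\xi_0=\zeta_0$;
\item if it is active at both $u+v\pm\frac12$, then $\xi_1=\zeta_1$.
\end{enumerate}
This lemma does not require $u\ge v$.\end{lem}
\begin{proof}A level in $(u+v,p)$ misses $Q$ and $Q'$, so there equation \eqref{DFG} gives $\Delta=\one_Q-\one_{Q'}$. On level $iu+jv$, the two rectangles have vertices of sign $(-1)^{i+j}$ at abscissas $iu$ and $iu+h$. The numbers of lifts of these abscissas in $(Y,iu+jv-Z)$ differ by $\zeta_j-\xi_i$. This proves the formula.

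The formula shows that $\Delta$ does not jump across inner edges. Now apply Lemma \ref{basic}(ii) to both diagrams.\end{proof}

\subsection{Straddling edges}

\begin{lem}\label{straddle}Let $f$ be an inner horizontal edge with $Z_f\in J_Q\setminus J_{Q'}$. Let $e$ be an inner vertical edge straddling $Z_f$, with $Y_e\notin I_Q\triangle I_{Q'}$. Then $\xi_0=\xi_1$ at $Y_e$. Put $M=(0,u)$ if this value is $1$, and $M=(v,u+v)$ if it is $0$. Then
\[Y_e\notin I_Q\cup I_f\qquad\text{and}\qquad K_f\cap M=\emptyset.\]\end{lem}
\begin{proof}We have $\xi_0-\xi_1=\one_{I_Q}-\one_{I_{Q'}}=0$, $\zeta_0=0$ and $\zeta_1=1$. So $\Delta=\one_{I_Q}(Y_e)-\one_M(H)$.

The levels where $\Delta\ne0$ form the arc $M$ or its complement. The levels where $f$ is active form the arc $K_f$ or its complement. Both arcs have length at least $u$, and neither contains $Y_e+Z_f$.

Cut the circle of levels at $Y_e+Z_f$. Then $K_e$ becomes two end pieces, each shorter than $v\le u$. If the two arcs meet, their intersection lies in neither end piece. It then contains a level where $e$ is active too, contradicting Lemma \ref{delta}. So the arcs are disjoint. Their total length is then less than $p$, so they are $M$ and $K_f$ themselves.\end{proof}

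\begin{lem}\label{both}If $\eta<v$, then no inner vertical edge crosses the bottom edges of both $Q$ and $Q'$.\end{lem}
\begin{proof}We first find an inner horizontal edge with ordinate in $J_Q\triangle J_{Q'}$. Let $n(Z)$ count the rectangles $R_0,\dotsc,R_{p-1}$ straddling $Z$. Then $n(Z)-n(Z-\delta)=\one_{J_Q}(Z)-\one_{J_{Q'}}(Z)$. If there were no such edge, $n$ would have one value just above every bottom edge, and one value just above every top edge. So $n$ would take exactly two values, differing by $1$. This is impossible because its mean is the integer $v$.

We may assume that $Q'$ has corner $(-\eta,\eta)$. The family $R_0,\dotsc,R_p$ is centrally symmetric, so some inner horizontal edge has ordinate in $J_Q\setminus J_{Q'}$, that is, between $0$ and $\eta$. An edge crossing both bottoms would straddle this ordinate at an abscissa in $I_Q\cap I_{Q'}$. This contradicts Lemma \ref{straddle}.\end{proof}

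\subsection{Short displacements}

\begin{lem}\label{short}If $0<j<p/2$, then $\max(\|j\gamma\|,\|j\delta\|)\ge\frac15\min(v,\eta)$.\end{lem}
\begin{proof}Otherwise there is a vector $\ell=(\alpha,\beta)$ with $|\alpha|,|\beta|<\frac15\min(v,\eta)$ such that $Q+\ell$, $Q+2\ell$ and $Q'-\ell$ are inner. By exchanging $Q$ and $Q'$, we may assume that the integer $L=\alpha+\beta$ is positive. Note that $2L<v$.

\medskip\noindent\textsc{Case 1: $\alpha,\beta>0$.} This case does not use $u\ge v$, so by exchanging coordinates we may take $h\le p/2$. Let $e$ be the left edge of $Q+\ell$ and $f$ the bottom edge of $Q'-\ell$. Then $K_e=(L,L+v)$, $K_f=(-L,u-L)$, and $f$ does not cover $Y_e$. At $(Y_e,Z_f)=(\alpha,-h-\beta)$ we have $\xi_0=1$ and $\zeta_0=0$.

If $e$ straddles $Z_f$, the pair is active at $\pm\frac12$, contradicting Lemma \ref{delta}(ii). If not, the point is outside $Q$ and the pair is active at $L+\frac12$. There $\Delta\le-1$, again a contradiction.

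\medskip\noindent\textsc{Case 2: $\alpha<0<\beta$.} The left edge of $Q+2\ell$ and the top edge of $Q+\ell$ are active at $u+v\pm\frac12$. Here $\zeta_1=0$, so $\xi_1=0$, which says that $h<p-u+2\alpha$.

The left edge of $Q+\ell$ and the bottom edge of $Q+2\ell$ are also active at these levels. By the last inequality $\xi_1=0$ for this pair. So $\zeta_1=0$, which says that
\begin{equation}h<v-2\beta.\label{hsmall}\end{equation}
So far we have not used $u\ge v$. Using it, we see that the left edge of $Q'-\ell$ crosses the bottoms of both $Q$ and $Q'$. This contradicts Lemma \ref{both}.

\medskip\noindent\textsc{Case 3: $\beta<0<\alpha$.} Exchanging coordinates in \eqref{hsmall} gives $\eta=p-h<u-2\alpha$. So the left edge of $Q+\ell$ has abscissa in $I_Q\cap I_{Q'}$. If $\eta<v+\beta$, it crosses both bottoms, contradicting Lemma \ref{both}. Otherwise it straddles the top of $Q+2\ell$, whose ordinate $v+2\beta$ is in $J_Q\setminus J_{Q'}$. This contradicts Lemma \ref{straddle}.\end{proof}

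\subsection{Comparison with a lattice}

From now on, $p$ is larger than a suitable absolute constant.

In this subsection, name $Q$ and $Q'$ so that $h=p-\eta$. Then $\gamma+\eta/p$ is an integer. Hence there is an integer $\theta$ such that the rectangle of level $i$ has corner
\begin{equation}(\theta i-\eta\tau_i,\ (1-\theta)i+\eta\tau_i),\label{lattice}\end{equation}
where $p\tau_i\in[0,p)$ is its index. Thus $\tau_i$ is the fractional part of $i\tau_1$.

\begin{lem}\label{theta}If $\eta\le6v$ and $\eta\le6p^{4/5}$, then $\theta\not\equiv0,1\pmod p$.\end{lem}
\begin{proof}Exchanging coordinates replaces $\theta$ by $1-\theta$. So we drop the convention $u\ge v$, keep $\eta\le6\min(u,v)$, and suppose that $\theta=0$.

One of the levels $\pm1$ has $\tau=\tau_{\pm1}<\frac12$. Let $e$ be the left edge of that rectangle. One of the levels $H=\frac12,\frac32$ lies in $K_e$. Suppose that an inner horizontal edge covers $Y_e$ and has its ordinate in
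\[W=(v+2\eta+2,\ p-u-2\eta-2).\]
Then it forms an active pair with $e$ at $H$, where $\Delta=1$. So there is no such edge. Note that the rectangle of level $i$ covers $Y_e$ exactly when $\tau<\tau_i<\tau+u/\eta$.

If $\eta>u$, at least $p/6-1$ rectangles cover $Y_e$. All but $O(\eta)$ rectangles have their bottom or their top in $W$, which is a contradiction.

If $\eta<u$, then among any two consecutive nonzero levels, one has $\tau_i>\tau$ and so covers $Y_e$. This forces $u+v\ge p-O(\eta+1)$, so $v$ is nearly $p/2$. Choose a covering rectangle with level in $(\eta+2,\eta+4]$. Its bottom edge crosses $e$ at a point of $Q'\setminus Q$, where $\xi_1=\zeta_1=1$. The pair is active at $-\frac32$, and $\Delta=-1$ there. This contradicts Lemma \ref{delta}.\end{proof}

\begin{lem}\label{robust}No $i$ satisfies both $2\eta<\|\theta i\|<u/2$ and $2\eta<\|(1-\theta)i\|<v/2$.\end{lem}
\begin{proof}After changing the sign of $i$, we would have $(1-\theta)i\in(-v/2,-2\eta)$. By \eqref{lattice}, the rectangle of level $i$ then straddles $[0,\eta]$, and one of its vertical edges has abscissa in $(0,u-\eta)$. This contradicts Lemma \ref{both}.\end{proof}

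\begin{prop}\label{vsmall}We have $v\le p^{4/5}$.\end{prop}
\begin{proof}Suppose not. By Dirichlet's approximation theorem, some $0<j<p/2$ has $\|j\gamma\|,\|j\delta\|\le2\sqrt p$. Lemma \ref{short} gives $\eta\le10\sqrt p$, so $\theta\not\equiv0,1$.

Some open $\frac u2\times\frac v2$ box contains at least $uv/4p$ of the points $(\theta i,(1-\theta)i)$. Taking differences, at least $p^{3/5}/4$ residues $i$ have $\|\theta i\|<u/2$ and $\|(1-\theta)i\|<v/2$. At most $8\eta+2$ residues have one of these two numbers at most $2\eta$. This contradicts Lemma \ref{robust}.\end{proof}

\begin{lem}\label{bounded}Fix $C\ge1$, and let $p$ be large in terms of $C$. If two rectangles of the diagram overlap, $\eta\le6v$ and $u\le Cv$, then $\|\theta\|>C$.\end{lem}
\begin{proof}We first show that $v$ is large. Let $m(Y)$ and $n(Z)$ count the rectangles covering $Y$ and straddling $Z$. The sum of $a(Y+iu,Z,H+iu)$ over $0\le i<p$ telescopes to zero, so $a$ has mean zero. Comparing jumps and means gives
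\[\int_0^pa(Y,Z,H)\,dH=pD(Y,Z)-vm(Y)-un(Z)+uv.\]
By Lemma \ref{theta} and \eqref{lattice}, $m\le u+\eta+1\le8u$, and similarly $n\le8v$. The integral is at most $p$. At a point with $D\ge2$ we get $p\le15uv\le15Cv^2$.

Now suppose $\|\theta\|\le C$. Some $i$ with $0<|i|\le100$ has $\tau_i\le1/100$. Lemma \ref{short}, applied to its index, gives $\eta/30\le100(C+1)+\eta/100$. So $\eta=O(C)$. Since $\theta\not\equiv0,1$ and $v$ is large, $i=\lceil2\eta\rceil+1$ contradicts Lemma \ref{robust}.\end{proof}

\section{The Thinnest Dip}

\subsection{Preliminary Simplifications}

By Proposition \ref{nodip} there is a dip. Take one of least thickness $\omega$. Shifting the indices of its two rectangles, and reversing them if necessary, we may assume that its bottom edge belongs to $Q=R_0$. Its top edge $f$ then belongs to an inner rectangle $R$. Write
\[I_f=(y,y+u),\qquad Z_f=\omega,\qquad K_f=(k,k+u),\]
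where $k=y+\omega$ is an integer and $-u-\omega<y<u$. The level of $R$ is $k-v$, so $k\ne v$.

\begin{lem}\label{thin}We have $|y|<u$ and $|k|<u$. No inner horizontal edge has ordinate in $(0,\omega)$.\end{lem}
\begin{proof}Suppose $y<-u$. The closed triangle with vertices $(y+u,0)$, $(y+u,\omega)$, $(k+u,0)$ contains NE of $R$ and SW of $Q$, and no other vertex of either. So it contains a negative vertex of a third rectangle. A NW vertex would give a thinner dip with the bottom of $Q$, and a SE vertex would give one with $f$.

Suppose $k\ge u$. The triangle with vertices $(y,0)$, $(y,\omega)$, $(k,0)$ contains NW of $R$ and SE of $Q$. A positive vertex in it gives a thinner dip in the same way. This proves the first assertion, so $R$ and $Q$ overlap.

Let $e$ be the vertical edge of $Q$ crossing $f$. Suppose that a bottom edge $g$ has ordinate in $(0,\omega)$. By minimality, $I_g$ misses $I_f$ and $K_g$ misses $K_f$. As $Y_e+Z_g\in K_e\setminus K_g$ and $u\ge v$, there is a level $H\in K_g\setminus K_e$.

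Along $e$ at this level, both $g$ and $f$ give the jump $-1$. By Lemma \ref{basic}(i) there is a jump $+1$ between them. It comes from a bottom edge covering $Y_e$ or from a top edge meeting level $H$. The first forms a thinner dip with $f$, and the second forms one with $g$.

If instead $g$ is a top edge, use the vertical edge of $R$ crossing the bottom of $Q$. At a suitable level, that bottom and $g$ both give the jump $+1$. A jump $-1$ between them again produces a thinner dip.\end{proof}

\subsection{The position of $Q'$}

\begin{lem}\label{near}If $\eta\le6v$, then $u>10^4v$ and $\omega\notin J_{Q'}$. If also $k\le v-u$, then $h=p-\eta$.\end{lem}
\begin{proof}One lower vertex $(w,0)$ of $Q$ lies in $R$, where $w\in\{0,u\}$. Slide $Q$ to $Q'$ along its level, the short way. If this vertex stayed in $R$, a vertical edge of $R$ would contradict Lemma \ref{both}. So it leaves $R$. It cannot leave through a vertex of $R$ when $w=u$, because $k\ne u,v$.

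By \eqref{lattice}, the corner of level $i$ has abscissa within $6v$ of $\theta i$, whichever way $Q$ and $Q'$ are named.

\medskip\noindent\textsc{Case 1: it leaves through a vertical edge $e$, or through the SE vertex.} In the latter event let $e$ be the right edge. Then $H=w+\frac12$ lies in $K_e$. For $\|Z\|>20v$, equation \eqref{Deltaformula} gives
\[\Delta(Y_e,Z,H)=\begin{cases}\zeta_0-\xi_0&\text{if }w=0,\\ \xi_1-\zeta_1&\text{if }w=u.\end{cases}\]
This is nonzero, since $Y_e-w$ lies on the short arc between $0$ and $h$, while $-Z$ and $v-Z$ lie on the long one.

By Lemma \ref{delta}, each inner bottom edge meeting level $H$ therefore covers $Y_e$ or has ordinate within $20v$ of $0$. Replacing $i$ by $-i$ if $w=0$, we obtain
\begin{equation}\theta i\in(-26v,u+26v)\pmod p\qquad\text{for }0\le i<u.\label{arc}\end{equation}
If $u\le10^4v$, then $u=o(p)$ by Proposition \ref{vsmall}. So \eqref{arc} bounds $\|\theta\|$ by an absolute constant, contradicting Lemma \ref{bounded}.

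If $u>10^4v$, the arc in \eqref{arc} has length at most $1.01u$. For $1\le m\le u/2$, it shares at least $u-m$ residues with its translate by $\theta m$. It shares at most $\max(0,1.01u-\|\theta m\|)+0.01u+2$, because $u<p/2$. Hence $\|\theta m\|\le m+0.03u$.

These multiples of $\theta$ never pass $p/2$, so $\|\theta m\|=m\|\theta\|$, and therefore $\|\theta\|\le1$. But $\theta\equiv-1$ violates \eqref{arc}, and $\theta\equiv0,1$ violate Lemma \ref{theta}. So Case 1 does not occur.

\medskip\noindent\textsc{Case 2: it leaves through a horizontal edge $g$, or through the NW vertex.} In the latter event let $g=f$. Take $Z=Z_g$ and $\|Y\|>20u$. Then $\xi_0=\xi_1\ne\zeta_0$, so $\Delta$ has a nonzero jump at level $w$. When $w=u=v$ two terms of \eqref{Deltaformula} contribute to this jump, but they cannot have opposite signs.

So there is a level $H\in K_g$ with $\Delta\ne0$ for all such $Y$. We can take $H=\frac12$ if $w=0$, and one of $u\pm\frac12$ if $w=u$. By Lemma \ref{delta}, all $v$ left edges meeting level $H$ have abscissa within $20u$ of $0$. Hence $\|\theta i\|\le52u$ for $0\le i<v$. If $u\le10^4v$, this again contradicts Lemma \ref{bounded}.

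Finally, leaving through the top means that $p-h=\eta>\omega$. Leaving through the bottom means that $h=\eta>v-\omega$, and it requires $k>v-u$. In both cases $\omega\notin J_{Q'}$.\end{proof}

\begin{lem}\label{far}If $\eta>6v$, then $k\ge v-u$. If equality holds, then $p-h<u+2v$.\end{lem}
\begin{proof}Suppose $k\le v-u$. Let $e$ be the right edge of $R$. Its abscissa is $x=y+u\in(0,v)$, and $K_e=(k+u-v,k+u)$.

First let $k<v-u$. The triangle $Y\ge0$, $Z\ge0$, $Y+Z\le k+u$ contains SW of $Q$ and NE of $R$, and no other vertex of either. So it contains a negative vertex of an inner rectangle. By Lemma \ref{thin} this vertex has ordinate above $\omega$, and hence abscissa below $x$.

Let $g$ be the horizontal edge at that vertex. If the vertex is NW, then $g$ covers $x$ and $-\frac12\notin K_g$. If it is SE, then $g$ does not cover $x$ and $-\frac12\in K_g$. Either way $(e,g)$ is active at $-\frac12$. As $(x,Z_g)\in Q\setminus Q'$, this contradicts Lemma \ref{delta}(i).

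Now let $k=v-u$. Then $e$ and the bottom of $Q$ are active at $u+v\pm\frac12$. By Lemma \ref{basic}(ii), the vertices on level $u+v$ with abscissa in $(x,u+v)$ have total sign zero. One of them is NE of $Q$. So they include NW of the rectangle of level $u$, or SE of the rectangle of level $v$.

Since $R$ has level $-u$, the rectangle of level $u$ has corner abscissa $h-y$. In the first case, therefore, $h\in(2x-u,x+v)$ modulo $p$. As $h>6v$, this gives $p-h<u$.

In the second case, the bottom of the rectangle of level $v$ has ordinate in $(0,u+\omega)$, and so in $(\omega,u+\omega)$. This rectangle thus covers $x$. Its top edge $g$ has $v<Z_g<u+2v$, and $(e,g)$ is active at $\frac12$. There $\xi_0=1$, so $\Delta=0$ forces $\zeta_0=1$. This means that $p-h<Z_g<u+2v$.\end{proof}

Whatever the size of $\eta$, these two lemmas give the following three facts.
\begin{enumerate}[(P1)]
\item $v-\omega<h<p-\omega$, that is, $\omega\in J_Q\setminus J_{Q'}$.
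\item Either $\eta>6v$ or $u>10^4v$.
\item If $k\le v-u$, then $u>4v$ and $p-h<u+2v$. If $k<v-u$, then $p-h\le6v$.
\end{enumerate}
We now show that some other inner rectangle must straddle $\omega$, and then that none can.

\subsection{A straddling rectangle exists}

\begin{lem}\label{exists}Some inner rectangle straddles $\omega$.\end{lem}
\begin{proof}Suppose not. Then no inner bottom edge has ordinate in $(\omega-v,\omega)$.

Let $\epsilon$ and $-\epsilon'$ be the ordinates of the nearest inner bottom edges above and below $0$, and let $d,d'$ be their indices. These indices are the denominators of the neighbors of $\delta/p$ in the Farey series of order $p-1$. Hence
\[d\epsilon'+d'\epsilon=p,\qquad d+d'\ge p.\]
We have $\epsilon>\omega$ and $\epsilon'\ge v-\omega$, so $\epsilon+\epsilon'>2$. It follows that the smaller of $\epsilon,\epsilon'$ is below $1$, and that its index is below $p/2$.

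If $\epsilon'$ were the smaller, the top of $R_{2d'}$ would have ordinate $v-2\epsilon'\in(0,\omega)$, contradicting Lemma \ref{thin}. So $\omega<\epsilon<1<\epsilon'$. The rectangles $S=R_d$ and $T=R_{2d}$ are inner, with corners $(t,\epsilon)$ and $(2t,2\epsilon)$, say.

We claim that $S$ overlaps $Q$. Let $e$ be the vertical edge of $Q$ crossing $f$, and suppose that the bottom $g$ of $S$ does not cover $Y_e$. The unit interval $(Y_e,Y_e+1)$ lies in $K_e$ and in $K_f$, and misses $K_g$. So $K_e\cup K_f$ extends at most $u-1$ to either side of it, and $K_g$ contains a level outside $K_e\cup K_f$.

At that level, $f$ and $g$ both give the jump $-1$ along $e$. No horizontal edge lies between them, since a top edge there would belong to a rectangle straddling $\omega$. This contradicts Lemma \ref{basic}(i). So we may take $|t|<u$.

Next, $2\epsilon\in J_Q\setminus J_{Q'}$. Otherwise, by (P1), the bottom of $Q'$ would have ordinate in $(\omega,2\epsilon)$. Then $R_{p-d}$ or $R_{p-2d}$ would have its bottom in $(-\epsilon,0)$, although $\epsilon<\epsilon'$.

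One vertical edge of $S$ has abscissa $x\in I_Q$. It straddles $2\epsilon$, and its range of levels lies in $(0,u+v)$. The bottom of $T$ does not cover $x$. Lemma \ref{straddle} gives $x\notin I_{Q'}$. By Lemma \ref{delta}(i), the bottom of $T$ meets no level in $(u+v,p)$. So $T$ has level in $[1,v]$.

Writing $L=t+\epsilon$ for the level of $S$, we conclude that
\[0<2L\le v\qquad\text{or}\qquad L<0\text{ and }2L+p\le v.\]
In both cases the left edge of $T$ has abscissa $Y$ with $x<Y<v-\omega$.

Pair this left edge with the top of $S$, whose ordinate $v+\epsilon$ it straddles. In the first case that top edge covers $Y$ and misses the levels $\pm\frac12$. In the second case it does not cover $Y$, and meets both levels. So the pair is active at $\pm\frac12$.

By (P1) we have $\xi_0=1$. Hence $\zeta_0=1$, which says that $p-h<v+\epsilon$. Then (P2) gives $u>10^4v$, and so $x\in I_{Q'}$. This is a contradiction.\end{proof}

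\subsection{No straddling rectangle exists}

\begin{lem}\label{none}No inner rectangle straddles $\omega$.\end{lem}
\begin{proof}Suppose that $S$ does. By Lemma \ref{thin}, its bottom has ordinate $b\in(\omega-v,0)$.

We first show that both vertical edges of $S$ have abscissas in $I_Q\triangle I_{Q'}$. Otherwise Lemma \ref{straddle} gives an abscissa $Y\notin I_Q\cup I_f$ with $K_f\cap M=\emptyset$. Since $|k|<u$, this requires $M=(v,u+v)$ and $k\le v-u$. Then $\xi_1=0$ and (P3) place $Y$ in $(-2v,0)\subset I_f$, which is absurd.

The two abscissas differ by $u$. So one of them, $x$, lies in $I_Q\setminus I_{Q'}$, and the other lies in $I_{Q'}$. Thus $\eta<2u$, and (P2) gives $u>3v$.

Let $e$ be the edge at $x$. Then $K_e=(x+b,x+b+v)\subset(-v,u+v)$. By Lemma \ref{delta}(i),
\begin{equation}\text{the pair $(e,f)$ is active at no level in $(u+v,p)$.}\label{inactive}\end{equation}
If $k<v-u$, then (P2) and (P3) give $x>u-6v>v$. So $x\notin I_f$ and $-\frac12\in K_f\setminus K_e$, contradicting \eqref{inactive}. Therefore $k\ge v-u$.

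\medskip\noindent\textsc{Case 1: $x\in I_f$.} If $k\le v$, the level $u+v+\frac12$ lies outside $K_e\cup K_f$, because $2u<p$ and $u+2v<p$. If $k>v$, then $x+b>k-v>0$, and the level $-\frac12$ lies outside $K_e\cup K_f$. Both contradict \eqref{inactive}.

\medskip\noindent\textsc{Case 2: $0<x<y$.} By \eqref{inactive}, $u+v+\frac12\notin K_f$. So $0<k<v$. Pair the left edge of $R$ with the top $g$ of $S$. That left edge meets level $-\frac12$ and does not straddle $Z_g=b+v$.

The edge $g$ has an endpoint $(x,Z_g)$ with level between $0$ and $2v<u$. If this is its left end, then $g$ covers $y$ and misses level $-\frac12$. If it is the right end, then $g$ does not cover $y$ and meets that level. So the pair is active at $-\frac12$.

The point $(y,Z_g)$ lies in $Q$. By Lemma \ref{delta}(i) it also lies in $Q'$, so $\eta<v$. If $h<v$, this is impossible because $y<v-\omega<h$. If $p-h<v$, then $x\notin I_{Q'}$ gives $x>u-v>y$, which is also impossible.

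\medskip\noindent\textsc{Case 3: $y+u<x<u$.} Here $x+b>k+u-v\ge0$, so $-\frac12\notin K_e$. By \eqref{inactive}, $0\le k<\omega$. Pair the right edge of $R$ with the bottom $g$ of $S$, at the level $H=k+u+\frac12$. That right edge straddles $b$ and misses level $H$.

The edge $g$ has an endpoint $(x,b)$ with level between $k+u-v$ and $u$. If this is its right end, then $g$ covers $y+u$ and misses level $H$. If it is the left end, then $g$ does not cover $y+u$ and meets level $H$. So the pair is active at $H$.

At the point $(y+u,b)$, the function $\Delta$ vanishes on that point's own level, which lies in $(v,u)$. The only jump between there and $H$ is $\xi_1-\zeta_0$, at level $u$. We have $-\omega\le y<0$ and $0<-b<v-\omega$, so (P1) gives $\xi_1=0$ and $\zeta_0=1$. Thus $\Delta=-1$ at $H$, contradicting Lemma \ref{delta}.\end{proof}

Lemmas \ref{exists} and \ref{none} contradict each other. We have proved the following.

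\begin{thm}\label{nodiagram}There is an effective absolute constant $p_0$ such that no diagram with $p>p_0$ is flat.\end{thm}

\section{Ternary Cyclotomic Polynomials}

\begin{thm}\label{main}Let $p_0<p<q<r$ be primes, and suppose that $r$ is at distance at least $p$ from every multiple of $q$. If $\Phi_{pqr}(x)$ is flat, then $q\equiv\pm1\pmod p$ or $r\equiv\pm1\pmod p$.\end{thm}
\begin{proof}Combine Proposition \ref{reduction} with Theorem \ref{nodiagram}.\end{proof}

\begin{cor}Fix a prime $p>p_0$.
\begin{enumerate}[(i)]
\item For each $q$, Conjecture \ref{weak} holds outside at most $2(p-1)^2$ classes of $r$ modulo $pq$.
\item At most $O(pX\log\log X)$ pairs $q<r\le X$ can violate Conjecture \ref{weak}.
\item Among all pairs of primes $q<r$, those with $\Phi_{pqr}(x)$ flat have upper density at most $4/(p-1)$.
\end{enumerate}\end{cor}
\begin{proof}An exception has $r\equiv w\pmod q$ with $0<|w|<p$, which gives (i). For each $q\le X$ there are $O(pX/q)$ such $r\le X$, and summing over primes $q$ gives (ii). The total number of pairs is asymptotic to $X^2/(2\log^2X)$. So (iii) follows from (ii) and the prime number theorem for arithmetic progressions.\end{proof}

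The primality of $q$ and $r$ was never used. Theorem \ref{main} therefore also holds for the pseudocyclotomic, or inclusion-exclusion, polynomials of \cite{Elder, Bach10}. These are defined by equation \eqref{ternary} for pairwise coprime $p<q<r$, and we need only $p$ to be prime.

\subsection{Open Questions}

Only Proposition \ref{reduction} uses the condition on $r$ modulo $q$. If $r\equiv w\pmod q$ with $|w|<p$, then certain left and right edges have the same coordinate $m$. No sum \eqref{octant} separates them, so some triangles of the diagram need not correspond to coefficients.

\begin{ques}Does Theorem \ref{nodiagram} remain true when those triangles are omitted?\end{ques}

An affirmative answer would prove Conjecture \ref{weak} for all large $p$. Proposition \ref{nodip} already holds for every $p$, and the size of $p$ matters only in the treatment of dips.

\begin{ques}Does Theorem \ref{nodiagram} hold for every prime $p\ge5$?\end{ques}

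\end{document}
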